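\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of Integrable Systems]{Topological Classification of
Integrable Hamiltonian Systems via a Partition of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Zung's theorem that roughly equivalent
integrable Hamiltonian systems are classified topologically by their Chern
class. The hypotheses are those of the original theorem, and the equivalence
is given by a single partition-of-unity formula.
\end{abstract}
\maketitle

\section{Introduction}

An integrable Hamiltonian system fibers its phase space into Liouville tori
and singular fibers. This paper deals with the passage from local to global
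for such fibrations: when can equivalences defined near individual fibers be
replaced by a global one?

For regular fibrations the answer goes back to Duistermaat
\cite{Duistermaat}, whose invariants are the {\it monodromy} and the {\it
Chern class}. His theory was carried over to isotropic fibrations by Dazord
and Delzant \cite{DD}, and to elliptic singularities by Boucetta and Molino
\cite{BM}. Later treatments of the regular and elliptic cases are due to Sepe
\cite{Sepe}, Kozlov \cite{Kozlov} and Yoshida \cite{Yoshida}. Hyperbolic
singularities on isoenergy 3-manifolds are covered by the theory of Fomenko
and his school \cite{BF}.

Singularities of arbitrary corank were included by Zung \cite{Zung}. He calls
two systems {\it topologically equivalent} if some homeomorphism takes the
fibers of one to those of the other, and {\it roughly equivalent} if such
homeomorphisms exist locally over the base space $O$ and have homologically
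trivial transition maps. A rough equivalence with a reference system
determines a Chern class in $H^2(O,\mathcal R)$, where $\mathcal R$ is the
sheaf of local circle actions. His main result, proved under five local
hypotheses (H1)--(H5) which we recall below, is the following
\cite[Theorem 1.4]{Zung}.

\begin{thm}
\label{thm:main}
Two roughly equivalent integrable systems satisfying {\rm (H1)--(H5)} are
topologically equivalent if and only if their Chern classes with respect to a
common reference system coincide.
\end{thm}

As in \cite[\S 4.2]{Zung}, the classes are compared after a suitable
identification of the two systems with the reference. Theorem
\ref{thm:marked} gives the precise statement.

The only proof in this generality that we know of is the original one. It
covers $O$ by a global system of tubes around the strata, and reduces the
transition maps to a non-Abelian sheaf attached to these tubes. The acyclicity
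of an extension of this sheaf is then obtained by viewing it, on each tube, as
the sheaf of sections of a bundle of contractible groups, and by assembling
the tubes with Mayer--Vietoris sequences. A separate computation shows that
the Chern class is additive.

Our proof has none of these steps. Equality of the Chern classes makes two
central cocycles cancel, so local equivalences can be lifted consistently.
Hypotheses (H4) and (H5) provide weakly contractible spaces of lifted
equivalences over small open sets. With them we attach a family $\Psi_\sigma$
of local equivalences to each simplex $\sigma$ in the nerve of a covering. The
global equivalence is
$$
\Psi(p)=\Psi_\sigma\big(\lambda(\pi(p)),\,p\big),
$$
where $\pi$ is the projection to $O$ and $\lambda$ is a partition of unity.
The point which makes this work across strata is that {\it the tubes need not
match}. Each simplex has its own tubes, and it is enough to take them thinner
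on a face than on the simplices containing it.

The general tools are classical. Extension over the skeleta of a nerve, with a
chain of star refinements, is the method of Michael's finite-dimensional
selection theorem \cite{Michael}; see in particular Gutev \cite{Gutev}. Dyer
and Hamstrom \cite{DH} applied that theorem to spaces of homeomorphisms of
fibers. Making a homotopy parameter depend on the base point is familiar from
Dold \cite{Dold}, and twisting by a cocycle is standard in non-Abelian
cohomology \cite{Frenkel}. We use no theorem from these papers. From
\cite{Zung} we take the definitions, conventions and hypotheses, but neither
the acyclicity lemma nor the additivity lemma.

Section \ref{section:setting} recalls the setting of the theorem. Section
\ref{section:classification} defines the Chern class and contains the whole
proof.

\section{Base space and local automorphisms}
\label{section:setting}

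Everything in this section, apart from the facts of general topology, is
recalled from \cite[\S 3]{Zung}. (Numbers refer to the arXiv version.)

\subsection{Stratification and affine monodromy}

An {\it integrable system} is a singular Lagrangian torus fibration
$\pi:(M^{2n},\omega)\to O$, defined near each fiber by $n$ commuting
independent functions. The map $\pi$ is proper and $O$ is Hausdorff. We write
$N_y=\pi^{-1}(y)$ and $M|_U=\pi^{-1}(U)$.

\begin{quote}
{\bf (H1)} {\it Every fiber is partitioned into finitely many submanifolds,
its strata, and the rank of a point is the dimension of its stratum.}

{\bf (H2)} {\it The topological type of the fibration near $N_y$ stratifies
$O$ by manifolds of dimension at most $n$. A point of a $k$-dimensional
stratum has arbitrarily small ``star-shaped'' neighborhoods
$D^k\times\mathrm{cone}(L)$, where $L$ has finitely many strata. Over these,
the fibration is the product of $D^k$ with its restriction to the cone.}
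\end{quote}

We only use star-shaped neighborhoods $V$ obtained by shrinking the disk and
the cone of a larger one $V^+$, so that $V$ has compact closure in $V^+$.

The symplectic circle actions on $M|_U$ which preserve each fiber form an
Abelian group $R(U)$. These groups make up the {\it affine monodromy sheaf}
$\mathcal R$. The orbits of such an action select, in a continuous way, an
element of the fundamental group of each stratum of each fiber over $U$. Let
$\Pi(U)$ be the group of all such continuous selections.

\begin{quote}
{\bf (H3)} {\it For star-shaped $V$, the map $R(V)\to\Pi(V)$ is an
isomorphism. A singularity of rank $r$ carries a locally free symplectic
$\mathbb T^r$-action preserving its fibers.}
\end{quote}

As in \cite{Zung}, equivalences of fibrations are understood to respect the
strata of the fibers. They therefore identify the groups $\Pi$, and by (H3)
the sheaves $\mathcal R$.

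The space $O$ is a proper image of a manifold, hence locally compact and
metrizable. We fix a metric, with open balls $B(y,\varepsilon)$. Since $O$ is
a countable union of compact subsets of strata, its covering dimension is at
most $n$. Consequently every open covering of $O$ has a locally finite open
refinement in which no $n+2$ members meet. Every open covering $\mathcal U$
also has an open {\it star refinement} $\mathcal V$: for each
$V\in\mathcal V$, the union $\mathrm{St}(V,\mathcal V)$ of the members of
$\mathcal V$ meeting $V$ lies in a member of $\mathcal U$. For these facts see
\cite[\S\S 4.4, 5.1, 7.2]{Engelking}.

\subsection{Local homeomorphisms}

Let $A_t(U)$ be the group of homeomorphisms of $M|_U$ which preserve every
stratum of every fiber, and act trivially on the fundamental groups of these
strata and on the first integral homology of the fibers. It has the
compact-open topology. The Chern class is defined by means of a central
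extension of topological groups
\begin{equation}
\label{eq:extension}
0\to R(U)\to \hat A_t(U)\to A_t(U)\to 1,\qquad h\mapsto \bar h,
\end{equation}
which is natural under restriction (the middle group is written $\hat A'_t(U)$
in \cite[\S 3.5]{Zung}). For star-shaped $U$ it is a covering, and the
monodromy of a loop in $A_t(U)$ is the element of $\Pi(U)=R(U)$ traced by its
orbits. No other property of the extension will be needed.

\subsection{Compatible homeomorphisms}

Let $V$ be star-shaped, and list the strata $S_1,\dots,S_m$ of $V^+$ by
increasing dimension. For $j=1,\dots,m$ in turn, remove the tubes already
chosen, and in what is left take a small closed tubular neighborhood
$\bar S_j$ of the rest of $S_j$. The traces of these tubes on $V$ form a {\it
thickened stratification} of $V$ \cite[\S 3.2]{Zung}. The tubes can be taken
as thin as we like.

Each tube $\bar S_j$ is fibered by {\it slices}, which are compact cones
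transversal to $S_j$, and its closure lies in a slightly larger open tube. By
a {\it block} of $\bar S_j$ we mean a star-shaped neighborhood formed by
slightly lengthened slices over a small disk of $S_j$. Thus blocks cover the
closure of $\bar S_j$, and every neighborhood of a slice contains a block
around that slice.

For $y\in\bar S_j\cap V$, choose a block $W\ni y$ of $\bar S_j$. The circle
actions in $R(W)$ generate a torus action $T(y)$ on $N_y$, which does not
depend on $W$ \cite[\S 3.5]{Zung}. A homeomorphism over the identity of $V$ is
{\it compatible} if it intertwines the actions $T(y)$ for all $y\in V$. Let
$A_c(V)$ be the group of compatible elements of $A_t(V)$, and $\hat A_c(V)$
its preimage in $\hat A_t(V)$. The last two hypotheses refer to any
sufficiently small star-shaped $V$ and any thickened stratification of it.

\begin{quote}
{\bf (H4)} {\it For every equivalence $\psi:M|_V\to M'|_V$ over the identity
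of $V$, there is a compatible one $\phi$ with $\phi^{-1}\psi\in A_t(V)$.}

{\bf (H5)} {\it The group $\hat A_c(V)$ is contractible.}
\end{quote}

Around a regular point both statements follow from action-angle coordinates,
since there $A_c(V)=C^0(V,\mathbb T^n)$.

\section{Chern class and classification}
\label{section:classification}

\subsection{Rough equivalence and the Chern class}

Fix a reference system $M_0\to O$. Unless stated otherwise, the groups $A_t$
and $\hat A_t$ are those of $M_0$.

\begin{define}
A {\it rough equivalence} of $M_0$ with $M$ consists of an identification of
the base space of $M$ with $O$, an open covering $(U_i)$ of $O$, and
equivalences $\Phi_i:M_0|_{U_i}\to M|_{U_i}$ over the identity, such that
$\mu_{ij}=\Phi_i^{-1}\Phi_j\in A_t(U_i\cap U_j)$. Choose lifts
$g_{ij}\in\hat A_t(U_i\cap U_j)$ of the $\mu_{ij}$. Then
$$
g_{ij}g_{jk}=c_{ijk}\,g_{ik},\qquad c_{ijk}\in R(U_i\cap U_j\cap U_k).
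$$
The \v Cech class $\mu_C(M)=[c_{ijk}]\in H^2(O,\mathcal R)$ is the {\it Chern
class}.
\end{define}

This is the coboundary of $[\mu_{ij}]$ for the extension (\ref{eq:extension}),
as in \cite[Definition 4.2]{Zung}. Multiplying the lifts by a 1-cochain of
$\mathcal R$ changes $(c_{ijk})$ by the coboundary of that cochain.

Let $M_1$ and $M_2$ be given rough equivalences $(\Phi^1_i)$ and $(\Phi^2_i)$
with $M_0$, on a common covering. We identify the three sheaves $\mathcal R$
through them. A homeomorphism $\Psi:M_1|_V\to M_2|_V$ over the identity is
{\it admissible} if $(\Phi^2_i)^{-1}\Psi\Phi^1_i\in A_t(V\cap U_i)$ for all
$i$. This condition can be checked fiber by fiber, using one index $i$ for
each fiber.

\begin{thm}
\label{thm:marked}
Under {\rm (H1)--(H5)}, there is an admissible homeomorphism $M_1\to M_2$ if
and only if $\mu_C(M_1)=\mu_C(M_2)$.
\end{thm}

This contains Theorem \ref{thm:main}. Indeed, admissible homeomorphisms are
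topological equivalences. Conversely, if $\Psi:M_1\to M_2$ is any topological
equivalence, then $(\Psi\Phi^1_i)$ is a rough equivalence of $M_0$ with $M_2$
which has the same transition maps as $(\Phi^1_i)$.

Necessity in Theorem \ref{thm:marked} is immediate. If $\Psi$ is admissible,
lift $(\Phi^2_i)^{-1}\Psi\Phi^1_i$ to $h_i\in\hat A_t(U_i)$. Then
$g^2_{ij}=h_ig^1_{ij}h_j^{-1}$ is a lift of $\mu^2_{ij}$, and it gives
$c^2_{ijk}=h_ic^1_{ijk}h_i^{-1}=c^1_{ijk}$.

From now on we assume that $\mu_C(M_1)=\mu_C(M_2)$.

\subsection{Lifted local equivalences}

After refining the covering and changing the lifts $g^2_{ij}$, we have
$c^1_{ijk}=c^2_{ijk}$. Call a star-shaped neighborhood $V$ {\it small} if it
lies in some $U_i$ and (H4), (H5) apply to it. Small neighborhoods form a
basis of $O$. For small $V\subset U_i\cap U_j$, put
$$
t_{ij}:\hat A_t(V)\to\hat A_t(V),\qquad
t_{ij}(h)=g^2_{ij}\,h\,(g^1_{ij})^{-1}.
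$$
If also $V\subset U_k$, the two central cocycles cancel:
$$
t_{ij}t_{jk}(h)=c^2_{ijk}\,t_{ik}(h)\,(c^1_{ijk})^{-1}=t_{ik}(h).
$$

Let $E(V)$ be the space of families $e=(h_i)$ in $\hat A_t(V)$, indexed by the
$i$ with $V\subset U_i$, such that $h_i=t_{ij}(h_j)$. By the last identity,
each coordinate $h_i$ is a homeomorphism $E(V)\to\hat A_t(V)$. For small
$V'\subset V$, restricting one coordinate defines a continuous map
$E(V)\to E(V')$. It does not depend on the coordinate, and these restriction
maps are transitive. Each $e\in E(V)$ has an underlying admissible
homeomorphism
$$
\Psi_e=\Phi^2_i\,\bar h_i\,(\Phi^1_i)^{-1}:M_1|_V\to M_2|_V ,
$$
which is independent of $i$ because $\Phi^a_j=\Phi^a_i\mu^a_{ij}$. Every
admissible homeomorphism over $V$ arises in this way.

\subsection{Equivariance at a given scale}

\begin{define}
For $\varepsilon>0$, let $E_\varepsilon(V)$ be the set of $e\in E(V)$ such
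that, for every $y\in V$, the restriction of $\Psi_e$ to $N_y$ intertwines all
the circle actions in $R(B(y,\varepsilon))$.
\end{define}

This condition does not mention tubes. It is preserved by restriction, and
$E_\delta(V)\subset E_\varepsilon(V)$ when $\delta\le\varepsilon$.

\begin{lem}
\label{lem:local}
For every small $V$ and every $\varepsilon>0$, there are $\delta>0$ and a
nonempty weakly contractible space $X$ with
$E_\delta(V)\subset X\subset E_\varepsilon(V)$.
\end{lem}

{\it Proof}. Take a thickened stratification of $V$ whose slices have diameter
less than $\varepsilon$. Let $X$ be the set of $e\in E(V)$ for which $\Psi_e$
is compatible.

For $y\in V$, the ball $B(y,\varepsilon)$ contains the slice through $y$,
hence a block around it. So every circle action in $R(B(y,\varepsilon))$ acts
on $N_y$ through $T(y)$. This gives $X\subset E_\varepsilon(V)$.

The closure of $\bar S_j\cap V$ is compact and is covered by blocks of
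$\bar S_j$. By Lebesgue's lemma there is $\delta>0$, common to the finitely
many $j$, such that for $y\in\bar S_j\cap V$ the ball $B(y,\delta)$ lies in a
block of $\bar S_j$. Then $T(y)$ is generated by circle actions defined over
$B(y,\delta)$. This gives $E_\delta(V)\subset X$.

Finally, fix $i$ with $V\subset U_i$. By (H4), applied to
$\Phi^2_i(\Phi^1_i)^{-1}$, there is a compatible admissible homeomorphism
$\phi$ over $V$. The set of all of them is $\phi\,G$, where $G$ is the group
$A_c(V)$ of the system $M_1$. By (H5), $G$ is path connected, $\pi_k(G)=0$ for
$k\ge2$, and taking orbits of loops is an isomorphism $\pi_1(G)\to R(V)$. In
the coordinate $h_i$, the space $X$ is the preimage in $\hat A_t(V)$ of a
translate of $(\Phi^1_i)^{-1}G\,\Phi^1_i$. Conjugation takes orbits to orbits,
so $X$ is an $R(V)$-covering of $G$ whose monodromy is this isomorphism. Hence
$X$ is path connected and all its homotopy groups vanish. $\blacksquare$

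\subsection{Coverings of the base space}

A simplex in the nerve of a covering $(Q_\alpha)$ is a nonempty finite set
$\sigma$ of indices such that $Q_\sigma=\bigcap_{\alpha\in\sigma}Q_\alpha$ is
nonempty. We denote by $\Delta_\sigma$ the corresponding geometric simplex.

\begin{lem}
\label{lem:cover}
There is a locally finite open covering $(Q_\alpha)$ of $O$ whose nerve has
dimension at most $n$, and a small $V_\sigma$ for each simplex $\sigma$, such
that
$$
Q_\sigma\subset V_\sigma\subset V_\tau\qquad\text{whenever }\tau\subset\sigma .
$$
Each simplex is a face of only finitely many others.
\end{lem}

{\it Proof}. Choose coverings $\mathcal V_0,\dots,\mathcal V_{n+1}$ by small
neighborhoods, each a star refinement of the preceding one. Let $(Q_\alpha)$
be a locally finite open refinement of $\mathcal V_{n+1}$ in which no $n+2$
members meet. If $\dim\sigma=k$, then $Q_\sigma$ lies in a member of
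$\mathcal V_{k+1}$, so we can pick $V_\sigma\in\mathcal V_k$ containing
$\mathrm{St}(Q_\sigma,\mathcal V_{k+1})$.

If $\tau$ is a face of $\sigma$ of dimension $l<k$, then $V_\sigma$ lies in a
member of $\mathcal V_{l+1}$. That member contains $Q_\sigma$, so it meets
$Q_\tau$ and therefore lies in $V_\tau$. The last assertion holds because each
$Q_\alpha$ is relatively compact, and so meets only finitely many of the
others. $\blacksquare$

\subsection{Construction of the equivalence}

We now prove sufficiency in Theorem \ref{thm:marked}, using the covering of
Lemma \ref{lem:cover}.

{\it Choice of scales}. Proceed by decreasing induction on $\dim\tau$. Choose
$\varepsilon_\tau>0$ smaller than the finitely many numbers $\delta_\sigma$
with $\sigma\supsetneq\tau$. Let $\delta_\tau$ and $X_\tau$ be given by Lemma
\ref{lem:local} for $V_\tau$ and $\varepsilon_\tau$. For
$\tau\subsetneq\sigma$, restriction then maps $X_\tau$ into $X_\sigma$:
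$$
X_\tau\subset E_{\varepsilon_\tau}(V_\tau)\longrightarrow
E_{\varepsilon_\tau}(V_\sigma)\subset E_{\delta_\sigma}(V_\sigma)
\subset X_\sigma .
$$

{\it Filling the simplices}. By increasing induction on $\dim\sigma$, we
construct continuous maps $f_\sigma:\Delta_\sigma\to X_\sigma$ such that
\begin{equation}
\label{eq:faces}
f_\sigma(s)=f_\tau(s)|_{V_\sigma}\qquad
\text{for }\tau\subset\sigma,\ s\in\Delta_\tau .
\end{equation}
At a vertex take any point of $X_\sigma$. For a higher simplex, the maps
already constructed agree on common faces after restriction to $V_\sigma$, so
(\ref{eq:faces}) defines a continuous map $\partial\Delta_\sigma\to X_\sigma$.
It extends to $\Delta_\sigma$ because $X_\sigma$ is weakly contractible. Put
$\Psi_\sigma(s,p)=\Psi_{f_\sigma(s)}(p)$. Since $M_1$ is locally compact, this
is a continuous map $\Delta_\sigma\times M_1|_{V_\sigma}\to M_2$.

{\it Gluing}. Let $\lambda=(\lambda_\alpha)$ be a partition of unity with
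$\operatorname{supp}\lambda_\alpha\subset Q_\alpha$. For $p\in M_1$ and
$y=\pi(p)$, set
\begin{equation}
\label{eq:formula}
\Psi(p)=\Psi_\sigma\big(\lambda(y),\,p\big),
\end{equation}
where $\sigma$ is any simplex with $y\in Q_\sigma$ and
$\lambda(y)\in\Delta_\sigma$. Every such $\sigma$ contains the smallest one,
$\{\alpha:\lambda_\alpha(y)>0\}$. By (\ref{eq:faces}), the value $\Psi(p)$
therefore does not depend on $\sigma$.

The simplex $\{\alpha:y\in\operatorname{supp}\lambda_\alpha\}$ can be used in
(\ref{eq:formula}) over a whole neighborhood of $y$, so $\Psi$ is continuous.
On each fiber $\lambda$ is constant, so $\Psi$ agrees there with one
admissible homeomorphism. Thus $\Psi$ is a continuous bijection between the
$2n$-manifolds $M_1$ and $M_2$, and by invariance of domain it is a
homeomorphism. It covers the identity of $O$, and it is admissible because it
is so on each fiber. This proves Theorems \ref{thm:marked} and \ref{thm:main}.
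$\blacksquare$

\medskip

Remark: The proof uses tubes only inside individual star-shaped neighborhoods,
and it only fills spheres of dimension less than $n$. The theorem therefore
remains true without a thickened stratification of the whole of $O$, and with
``contractible'' weakened to ``$(n-1)$-connected'' in (H5).

\end{document}
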